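# Universal approximation by a multiple-slit quantum neuron with the fewest barriers and slits

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Ezhov, Khromov and Berman proposed a quantum neuron whose $d$ inputs are the refractive indexes between barriers with adjustable slits. They proved universality for a simplified waveguide variant and left the slit system itself open. We show that the original system with $d-1$ barriers is not universal, whatever the number of slits, and that $d$ barriers suffice. We then find the optimal exponent for the number of slits. Functions of smoothness $s$ are approximated within $\varepsilon$ using $O(\varepsilon^{-d/(2s)})$ slits. This is optimal up to a factor $\sqrt{\log(1/\varepsilon)}$, and up to a constant when $d$ is even and each input is used once. The waveguide variant needs $\varepsilon^{-d/s}$ channels, up to a logarithm. The quadratic saving requires a very large apparatus, and we determine the trade-off between slit number and size up to a logarithm.

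## I. Introduction

A classical network with one hidden layer can approximate any continuous function [2,3]. Ezhov, Khromov and Berman [1] asked whether interference allows a single quantum neuron to do the same. In their device a photon crosses a sequence of barriers with slits. The inputs are the refractive indexes of the gaps, the weights are set by the slit positions, and the output is the detection probability.

The difficulty is that the weights are correlated: moving one slit changes every path through it. The theorem of [1] therefore concerns a different device, in which each path is a waveguide with freely chosen lengths. Related slit systems were later discussed in [4,5], but we know of no proof or disproof of universality for the slit neuron.

Universality is now known for other small quantum and optical systems, including a single qubit with repeated data encoding [6]. Linear wave scattering is recognized as a source of nonlinear computation [7]. The closest results are the following.

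- Savinson, Norris, Mishra and Lanthaler [8] give a universality criterion for weighted sums of many independently rescaled copies of the input.
- Rahman, Ozcan and coworkers [9,10] analyze diffractive processors in which each input pixel carries one Fourier harmonic. With $K$ frequencies per variable, these use $K^d$ pixels and at least of order $K^d$ trainable features.

Like the waveguide model, both schemes assume that the individual terms can be controlled independently.

Here we keep all the geometric correlations and obtain three results.

1. **The least number of barriers for universality is exactly $d$.** The original system, with $d-1$ barriers, cannot approximate a bump (Theorem 1). One additional gap of fixed index, as suggested in [1] for supplying a bias, makes it universal (Theorem 2).
2. **The optimal exponent for the number of slits is $d/(2s)$** (Theorems 3 and 4). For waveguides, or any sum of independent harmonics, it is $d/s$.
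3. **In an apparatus of size $R$**, the required number of slits is $\max\{\varepsilon^{-d/(2s)},\ \varepsilon^{-d/s}/\log R\}$, up to one factor $\log(1/\varepsilon)$ (Corollary 2).

Several tools are borrowed. Setting a phase by displacing an aperture, and an amplitude by adding two phases, are methods of computer holography [11,12]. Storing many coefficients in the digits of one parameter produces the doubled exponent known for deep classical networks [13,14]; see [15] for a related trade-off with parameter magnitude. Lemma 1 belongs to the Malgrange–Hörmander theory of constant-coefficient operators [16], and the lower bounds use Warren's counting method [17].

## II. Multi-barrier multiple-slit model

We use the amplitude rule of [1], with point slits and no reflections. Lengths are measured in units of $\lambda/2\pi$.

A *system* consists of parallel planes $0,1,\dots,b+1$. Plane $0$ contains the source, at transverse coordinate $r_0$. Plane $b+1$ contains the detector, at $r_{b+1}$. The other $b$ planes are barriers, and barrier $j$ has a finite nonempty set $S_j\subset\mathbf R$ of slits. The total number of slits is $N$.

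Gap $j$ lies between planes $j-1$ and $j$. It has width $h_j>0$ and index $n_j$. This index is either one of the inputs $x_1,\dots,x_d$ or the constant $1$; in the latter case we speak of a *bias gap*. The amplitude and the output are

$$A(\mathbf x)=\sum_{r_1\in S_1}\cdots\sum_{r_b\in S_b}\ \prod_{j=1}^{b+1}\frac{e^{in_jl_j}}{l_j},\qquad l_j=\sqrt{h_j^2+(r_j-r_{j-1})^2},\qquad P=G|A|^2. \tag{1}$$

Here $G>0$ is a normalizing factor, such as the source intensity.

A system is *read-once* if each input fills exactly one gap. The original system of [1] is read-once with $b=d-1$. A system has *size at most* $R\ge2$ if all widths lie in $[1/R,R]$, all coordinates lie in $[-R,R]$, and $G\le R$.

Fix a cube $Q\subset\mathbf R^d$ and $s>0$. Let $C^s$ be the usual Hölder space, and put

$$\mathcal F_s=\{|u|^2:\ u:Q\to\mathbf C,\ \|u\|_{C^s(Q)}\le1\}.$$

Every strictly positive $C^s$ function is a multiple of a member of $\mathcal F_s$. Errors are measured in the uniform norm on $Q$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $d,s,Q$. The sign ■ ends a proof.

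Choose $X\ge1$ with $Q\subset[-X,X]^d$, and set $\tau=1/X$. For an integer $K\ge2$ we use polynomials

$$g(\mathbf x)=\sum_{k\in\{0,\dots,K-1\}^d}a_k\,e^{i\tau k\cdot\mathbf x}. \tag{2}$$

For every $f=|u|^2\in\mathcal F_s$ there is such a $g$ with

$$\big||g|^2-f\big|\le CK^{-s}\ \text{ on }Q,\qquad |a_k|\le C. \tag{3}$$

To see this, extend $u$ to a $2\pi X$-periodic function of $C^s$ norm at most $C$. By Jackson's theorem [18], it lies within $CK^{-s}$ of a trigonometric polynomial of degree at most $(K-1)/2$ in each variable. Multiplying by one harmonic makes all frequencies nonnegative without changing the modulus.

## III. Model with $d-1$ barriers

We show that the geometric correlations force the amplitude to solve a differential equation of bounded order. Such solutions cannot concentrate inside a cube. Let $Q'$ be the cube concentric with $Q$ with half its side, and let $D=-i\nabla$.

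***Lemma 1***: For all $m,d$ there is $C=C(m,d)$ with the following property. If $\Phi\not\equiv0$ is a polynomial of degree at most $m$ and $u$ is a smooth solution of $\Phi(D)u=0$ on $\mathbf R^d$, then for every cube $Q$

$$\int_Q|u|^2\le C\int_{Q\setminus Q'}|u|^2 .$$

***Proof***: By translation and dilation we may take $Q=[-1,1]^d$. Fix a smooth function $\chi$, supported inside $Q$ and equal to $1$ on $Q'$. For multi-indexes $\alpha$ define the entire functions

$$F_\alpha(\zeta)=\int (D^\alpha\chi)\,u\,e^{-i\zeta\cdot\mathbf x}\,d\mathbf x .$$

Multiply the equation by $\chi e^{-i\zeta\cdot\mathbf x}$ and integrate by parts. Since $\Phi(-D)(\chi e^{-i\zeta\cdot\mathbf x})=e^{-i\zeta\cdot\mathbf x}\Phi(\zeta-D)\chi$, Taylor's formula gives

$$\Phi(\zeta)F_0(\zeta)=-\sum_{0<|\alpha|\le m}\frac{(-1)^{|\alpha|}}{\alpha!}\,\Phi^{(\alpha)}(\zeta)F_\alpha(\zeta). \tag{4}$$

Fix $\xi\in\mathbf R^d$. Let $\langle\cdot\rangle$ denote the mean over the torus $|z_1|=\dots=|z_d|=1$, and put

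$$\mu=\exp\langle\log|\Phi(\xi+z)|\rangle>0 .$$

By Mahler's inequality [19], every coefficient of the polynomial $z\mapsto\Phi(\xi+z)$ has modulus at most $2^{md}\mu$. Hence $|\Phi^{(\alpha)}(\xi+z)|\le C\mu$ on the torus.

The function $\log|F_0|$ is subharmonic in each variable. Using this, then Jensen's inequality, and then (4), we obtain

$$\mu|F_0(\xi)|\le\exp\big\langle\log|(\Phi F_0)(\xi+z)|\big\rangle\le\big\langle|(\Phi F_0)(\xi+z)|\big\rangle\le C\mu\sum_{0<|\alpha|\le m}\big\langle|F_\alpha(\xi+z)|\big\rangle .$$

Cancel $\mu$ and take the $L^2$ norm in $\xi$. For fixed $z$, the function $F_\alpha(\xi+z)$ is the Fourier transform of $e^{-iz\cdot\mathbf x}uD^\alpha\chi$. For $\alpha\neq0$ this vanishes outside $Q\setminus Q'$, and $|e^{-iz\cdot\mathbf x}|\le e^d$ on $Q$. The Minkowski inequality and Plancherel's theorem give $\|\chi u\|_{L^2}\le C\|u\|_{L^2(Q\setminus Q')}$. Since $\chi=1$ on $Q'$, the lemma follows. ■

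***Theorem 1***: There is a constant $C_d$, depending only on $d$, such that every system with at most $d-1$ barriers satisfies

$$\int_QP\le C_d\int_{Q\setminus Q'}P \tag{5}$$

for every cube $Q$. Consequently, if a continuous $f\ge0$ vanishes outside $Q'$ and has mean value $\bar f>0$ on $Q$, then

$$\sup_Q|P-f|\ge\frac{\bar f}{1+C_d}.$$

***Proof***: If some input $x_j$ fills no gap, then $D_jA=0$ and Lemma 1 applies. Otherwise there are exactly $d$ gaps, and after relabeling $n_j=x_j$. Each path then contributes a multiple of $e^{i\mathbf l\cdot\mathbf x}$, where

$$l_j^2=h_j^2+t_j^2,\qquad t_1+\dots+t_d=r_d-r_0,$$

with $t_j=r_j-r_{j-1}$. Consider the product

$$\prod_{\sigma\in\{\pm1\}^d}\Big(r_d-r_0-\sum_j\sigma_jt_j\Big).$$

It is even in each $t_j$. Substituting $t_j^2=l_j^2-h_j^2$ therefore turns it into a polynomial $\Phi(\mathbf l)$ of degree $2^d$. The coefficient of $l_1^{2^d}$ is $\pm1$, so $\Phi\not\equiv0$. This polynomial is the same for all paths and vanishes on each of them. Thus $\Phi(D)A=0$, and Lemma 1 gives (5).

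If $|P-f|\le\varepsilon$ on $Q$, then (5) yields $\bar f-\varepsilon\le C_d\,\varepsilon$. ■

So the original neuron is not universal on any input set with nonempty interior. The proof uses only the frequencies $\mathbf l$. It remains valid if each slit has an arbitrary complex transmission coefficient independent of the inputs.

## IV. Model with one bias gap

We now arrange the slits as a tree in which each slit is illuminated almost entirely by its parent. Let $\psi_p(r)$ be the amplitude for reaching the point $r$ of plane $p$. Define the normalized field

$$\Psi_p(r)=h_1\cdots h_p\;e^{-i(h_1n_1+\dots+h_pn_p)}\,\psi_p(r),\qquad \Psi_0\equiv1 .$$

***Lemma 2***: Let $0\le p\le d$, $K\ge2$, $0<\delta<1$ and $T\ge1$. Let $\Lambda_1,\dots,\Lambda_p$ be nonempty subsets of $\{0,\dots,K-1\}$. One can choose

(i) widths $h_1,\dots,h_p\ge1$;

(ii) $|\Lambda_1|\cdots|\Lambda_j|$ slits on each barrier $j<p$;

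(iii) points $\rho_k$ of plane $p$, indexed by $k\in\Lambda_1\times\dots\times\Lambda_p$, at mutual distances at least $3T$,

such that

$$\big|\Psi_p(r)-e^{i\tau(k_1n_1+\dots+k_pn_p)}\big|\le\delta\qquad\text{whenever }|r-\rho_k|\le T\text{ and all }|n_j|\le X. \tag{6}$$

All widths and coordinates have modulus at most $(KT/\delta)^C$.

***Proof***: We use induction on $p$. For $p=0$ the only point is the source, placed at $0$. For $p\ge1$ put

$$h=h_p=K(24XT/\delta)^2,\qquad l(t)=\sqrt{h^2+t^2}.$$

For $m\in\Lambda_p$ define $t_m\ge0$ by $l(t_m)=h+\tau m$. Then $t_m^2\le3hK$, so $t_m+T\le3\sqrt{hK}$. On the interval $|t|\le3\sqrt{hK}$ we have

$$|l'(t)|\le\frac{|t|}h\le\frac{\delta}{8XT},\qquad 0\le1-\frac h{l(t)}\le\frac{t^2}{2h^2}\le\frac\delta8 .$$

The first bound shows that distinct $t_m$ are at least $8T$ apart. Together, the two bounds give

$$\Big|\frac{h}{l(t)}e^{in_p(l(t)-h)}-e^{i\tau mn_p}\Big|\le\frac\delta4\qquad\text{for }|t-t_m|\le T. \tag{7}$$

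Apply the induction hypothesis for $p-1$ with accuracy $\delta/4$ and with $T'=8K^{p-1}h/\delta$ in place of $T$. Open slits at the resulting points $\rho'_{k'}$; when $p=1$ this point is the source. Set $\rho_{(k',m)}=\rho'_{k'}+t_m$. Since $T'\ge3\sqrt{hK}\ge3T$, these points are at least $3T$ apart.

Let $|r-\rho_{(k',m)}|\le T$. By (7), the contribution of the parent $\rho'_{k'}$ to $\Psi_p(r)$ differs from the required exponential by at most

$$\frac\delta4+\Big(1+\frac\delta4\Big)\frac\delta4\le\frac{9\delta}{16}.$$

Every other slit of plane $p-1$ is at distance at least $2T'$ from $r$, so it contributes at most $h/T'$ in modulus. There are fewer than $K^{p-1}$ such slits, so together they contribute at most $\delta/8$. This proves (6).

Each of the at most $d$ induction steps enlarges the parameters polynomially, which gives the size bound. ■

***Theorem 2***: Consider read-once systems with $d$ barriers, in which $n_j=x_j$ for $j\le d$ and the last gap is a bias gap.

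(i) For any prescribed $G>0$, their outputs approximate uniformly every continuous $f\ge0$ on every compact set $E\subset\mathbf R^d$.

(ii) For every $f\in\mathcal F_s$ and $K\ge2$ there is such a system with at most $3K^d$ slits, size at most $K^C$, and error at most $CK^{-s}$.

***Proof***: Take $g$ of the form (2), a positive number $a_*\ge\max|a_k|$, and $\delta\le1/2$. Apply Lemma 2 with $p=d$, all $\Lambda_j=\{0,\dots,K-1\}$, and $T=30$. Let $W=\max|\rho_k|+T$.

Give the bias gap the width $H=W/\delta$ and place the detector at coordinate $-H$. The distance from the point $r$ of the last barrier to the detector is $l(r)=\sqrt{H^2+(H+r)^2}$. For $|r|\le W$,

$$l'(r)\ge\frac1{\sqrt5}>\frac{2\pi}{20},\qquad \frac{\sqrt2H}{l(r)}=1+O(\delta).$$

Hence $e^{il(r)}$ takes every value of modulus one on each of the intervals $[\rho_k-30,\rho_k-10]$ and $[\rho_k+10,\rho_k+30]$. Any complex number of modulus at most $2$ is a sum of two numbers of modulus one. We can therefore open one slit in each interval, at $r_k^-$ and $r_k^+$, so that

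$$e^{il(r_k^-)}+e^{il(r_k^+)}=a_k/a_* .$$

Put $\Gamma=\sqrt2\,Hh_1\cdots h_d\ge1$. By (6),

$$\Gamma e^{-i(h_1x_1+\dots+h_dx_d)}A(\mathbf x)=\sum_k\sum_{\pm}\big(e^{i\tau k\cdot\mathbf x}+O(\delta)\big)\big(e^{il(r_k^\pm)}+O(\delta)\big)=\frac{g(\mathbf x)}{a_*}+O(K^d\delta). \tag{8}$$

For (ii), take $g$ from (3), $a_*=C$, $\delta=K^{-d-s}$ and $G=(a_*\Gamma)^2$. The number of slits is $K+\dots+K^{d-1}+2K^d\le3K^d$, and the size is polynomial in $K$.

For (i), take $Q\supset E$. By the Stone–Weierstrass theorem applied to $\sqrt f$, we can make $|g|^2$ arbitrarily close to $f$ on $E$. Then take $\delta$ small. The factor $\Gamma$ does not depend on $a_*$. By increasing $a_*$ by at most $\sqrt G$, we can make $\nu=a_*\Gamma/\sqrt G$ a positive integer.

Now replace each slit of the last barrier by $\nu$ distinct slits very close to it. The new amplitude is uniformly as close as we wish to $\nu A$. By (8), $G|\nu A|^2=|a_*\Gamma A|^2$ approximates $f$. ■

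Part (i) is the conclusion of the theorem of [1], now obtained for the slit system itself. By Theorem 1, the number of barriers cannot be reduced.

## V. Two-tree model

In Theorem 2 each slit controls one phase. To control many phases with one slit, we grow one tree from the source and another from the detector. We join them through a central barrier whose slits are seen at geometrically decreasing angles. The following lemma is the standard lacunary form of Kronecker's theorem.

***Lemma 3***: Let $0<\delta\le1/2$ and $\rho\in\mathbf R$, and let $w_1,\dots,w_n$ have modulus one. There is an $r$ with $|r-\rho|\le2\pi\delta^{-n}$ such that

$$|e^{-i\delta^\nu r}-w_\nu|\le2\pi\delta,\qquad\nu=1,\dots,n.$$

***Proof***: Write $r=\rho+\sum_{j=1}^n\phi_j\delta^{-j}$ with $|\phi_j|\le\pi$. Choose $\phi_n,\phi_{n-1},\dots,\phi_1$ in this order so that

$$\exp\Big[-i\delta^\nu\Big(\rho+\sum_{j\ge\nu}\phi_j\delta^{-j}\Big)\Big]=w_\nu .$$

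The terms with $j<\nu$ change this phase by at most $\pi(\delta+\delta^2+\cdots)\le2\pi\delta$. Also $|r-\rho|\le\pi\sum_j\delta^{-j}\le2\pi\delta^{-n}$. ■

***Theorem 3***: Let $f\in\mathcal F_s$, and let $K\ge2$ and $1\le M\le K^{d/2}$ be integers. There is a system with at most $d+2$ barriers such that

$$N\le \frac{CK^d}{M},\qquad \text{size}\le K^{CM},\qquad \sup_Q|P-f|\le CK^{-s}.$$

If $M$ is a power of $K$, the system is read-once and has $d+1$ barriers.

***Proof***: Take $g$ from (3), and let $a_*=C$ bound its coefficients.

*Splitting the frequencies.* Define $q$ by $K^q\le M<K^{q+1}$, and put $L=\lfloor M/K^q\rfloor$ and $p=d-q\ge1$. Let $\mathcal A$ be the set of integer vectors $\alpha$ with

$$0\le\alpha_j<K\ \ (j\le p),\qquad L\mid\alpha_p,\qquad \alpha_j=0\ \ (j>p).$$

Let $\mathcal B$ be the set of integer vectors $\beta$ with

$$\beta_j=0\ \ (j<p),\qquad 0\le\beta_p<L,\qquad 0\le\beta_j<K\ \ (j>p).$$

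Their cardinalities satisfy

$$M_2=|\mathcal B|=LK^q\in[M/2,M],\qquad M_1=|\mathcal A|=K^{p-1}\lceil K/L\rceil\le2K^d/M_2 .$$

Every frequency in (2) is uniquely a sum $\alpha+\beta$. Hence

$$g(\mathbf x)=\sum_{\alpha,\beta}B_{\alpha\beta}\,e^{i\tau\alpha\cdot\mathbf x}e^{i\tau\beta\cdot\mathbf x},\qquad|B_{\alpha\beta}|\le a_* .$$

*Factoring the coefficients.* Let $F=(e^{2\pi ijk/M_2})$ be the Fourier matrix of order $M_2$. The entries of $BF^{-1}/a_*$ have modulus at most $1$. So this matrix equals $Y'+Y''$, where all entries of $Y'$ and $Y''$ have modulus one. Thus

$$\frac B{a_*}=YZ,\qquad Y=(Y'\ \ Y''),\qquad Z=\begin{pmatrix}F\\F\end{pmatrix}. \tag{9}$$

The inner dimension is $n=2M_2$, and all entries of $Y$ and $Z$ have modulus one.

*The two trees.* Put $\delta=K^{-2d-s}$ and $T=2\pi\delta^{-n}$. Lemma 2 gives a tree rooted at the source, with gap indexes $x_1,\dots,x_p$ and with points $\rho_\alpha$, $\alpha\in\mathcal A$. The normalized field within distance $T$ of $\rho_\alpha$ is $e^{i\tau\alpha\cdot\mathbf x}+O(\delta)$.

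The rule (1) is symmetric under reversal of paths. Lemma 2 therefore also gives a tree rooted at the detector, with points $\rho'_\beta$ and normalized fields $e^{i\tau\beta\cdot\mathbf x}+O(\delta)$. Its gaps have indexes $x_d,\dots,x_{p+1}$, followed by $x_p$ if $L>1$. If $M=1$, this tree consists of the detector alone, and the detector plays the role of the slit $r'_\beta$ below.

Let $W$ be the largest of the numbers $|\rho_\alpha|+T$ and $|\rho'_\beta|+T$.

*The central barrier.* Join the trees by two bias gaps of width $H=W^2/\delta$. On the barrier between these gaps, open slits at

$$t_\nu=H\tan\theta_\nu,\qquad\sin\theta_\nu=\delta^\nu,\qquad\nu=1,\dots,n.$$

For $l(t)=\sqrt{H^2+t^2}$ we have $l'(t_\nu)=\delta^\nu$ and $0<l''\le1/H$. Hence, for $|r|\le W$,

$$\Big|l(t_\nu-r)-\frac H{\cos\theta_\nu}+\delta^\nu r\Big|\le\frac{W^2}{2H}=\frac\delta2,\qquad \frac H{l(t_\nu-r)}=1+O(\delta).$$

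The propagation factor between $r$ and $t_\nu$, multiplied by $H$, is therefore

$$\gamma_\nu e^{-i\delta^\nu r}+O(\delta),\qquad\gamma_\nu=e^{iH/\cos\theta_\nu}. \tag{10}$$

All parameters chosen so far are independent of the final slit positions near $\rho_\alpha$ and $\rho'_\beta$. By Lemma 3, we can open a slit $r_\alpha$ within $T$ of each $\rho_\alpha$ so that (10) equals $Y_{\alpha\nu}+O(\delta)$ for all $\nu$ at once. In the same way, open a slit $r'_\beta$ within $T$ of each $\rho'_\beta$ so that (10) equals $Z_{\nu\beta}+O(\delta)$ for all $\nu$.

*The output.* Let $\Gamma$ be the product of all gap widths. There are $M_1M_2n\le4K^{2d}$ triples $(\alpha,\nu,\beta)$. Up to a common factor of modulus one, (9) gives

$$\Gamma A(\mathbf x)=\sum_{\alpha,\nu,\beta}\Big(e^{i\tau\alpha\cdot\mathbf x}\,Y_{\alpha\nu}Z_{\nu\beta}\,e^{i\tau\beta\cdot\mathbf x}+O(\delta)\Big)=\frac{g(\mathbf x)}{a_*}+O(K^{-s}).$$

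With $G=(a_*\Gamma)^2$, the error bound follows from (3).

The number of slits is at most $dM_1+(d+2)M_2\le CK^d/M$, because $M\le K^d/M$. The size is polynomial in $KT/\delta$, and so is at most $K^{CM}$. There are $d+2$ gaps if $L=1$, and $d+3$ otherwise. If $M$ is a power of $K$, then $L=1$ and each input is used once. ■

***Corollary 1***: Every $f\in\mathcal F_s$ is approximated within $\varepsilon<1$ by a system with $O(\varepsilon^{-d/(2s)})$ slits and at most $d+2$ barriers. A read-once system with $d+1$ barriers achieves this accuracy with $O(\varepsilon^{-\lceil d/2\rceil/s})$ slits.

Indeed, take $K$ of order $\varepsilon^{-1/s}$, and $M=\lfloor K^{d/2}\rfloor$ or $M=K^{\lfloor d/2\rfloor}$.

## VI. Lower bounds and the waveguide model

Let $\varepsilon$ be sufficiently small. Divide $Q$ into $m=K^d$ equal cubes of side $\Delta$, with centers $\mathbf x_k=\mathbf x_0+\Delta k$, where $k\in\{0,\dots,K-1\}^d$. Fix a smooth real function $\varphi$ supported in $(-\frac12,\frac12)^d$, with $\varphi(0)=1$. For $\sigma\in\{\pm1\}^m$ put

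$$f_\sigma(\mathbf x)=\Big(\frac12+\eta\sum_k\sigma_k\,\varphi\big((\mathbf x-\mathbf x_k)/\Delta\big)\Big)^2,\qquad\eta=c_0K^{-s}.$$

For a small constant $c_0\le1/2$, all the $f_\sigma$ belong to $\mathcal F_s$. Let $K$ be the largest integer with $\eta\ge8\varepsilon$. Then $K$ is of order $\varepsilon^{-1/s}$, and

$$\sigma_k\big(f_\sigma(\mathbf x_k)-\tfrac14\big)\ge\eta/2\ge4\varepsilon. \tag{11}$$

***Lemma 4***: Suppose a family of functions approximates every member of $\mathcal F_s$ within $\varepsilon$. Suppose it is a union of at most $2^{m/2}$ subfamilies, in each of which the values at the points $\mathbf x_k$ are fixed real polynomials of degree at most $\kappa$ in $v$ real parameters. Then $v\ge cm/\log(2\kappa)$.

***Proof***: We may assume $v\le m$. By (11), the values minus $1/4$ realize all $2^m$ patterns of nonzero signs. Warren's theorem [17] states that $m$ real polynomials of degree at most $\kappa$ in $v\le m$ variables realize at most $(4e\kappa m/v)^v$ such patterns. Thus $t=m/v$ satisfies $2^{t/2}\le4e\kappa t$, which implies $t\le C\log(2\kappa)$. ■

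***Theorem 4***: Suppose that every $f\in\mathcal F_s$ is approximated within $\varepsilon$ by a member of one of the following families.

(i) All systems with at most $N$ slits, with any size, any number of barriers and any repetition of inputs. Then
$$N\ge \frac{c\,\varepsilon^{-d/(2s)}}{\sqrt{\log(1/\varepsilon)}}.$$

(ii) All read-once systems with at most $N$ slits, where $d$ is even. Then
$$N\ge c\,\varepsilon^{-d/(2s)}.$$

(iii) All systems with at most $N$ slits, at most $b_0$ barriers and size at most $R$. Then, with $c$ depending also on $b_0$,
$$N\ge \frac{c\,\varepsilon^{-d/s}}{\log(R/\varepsilon)}.$$

(iv) All functions $\big|\sum_{u=1}^Uw_ue^{i\mathbf l_u\cdot\mathbf x}\big|^2$ with $w_u\in\mathbf C$ and $\mathbf l_u\in\mathbf R^d$. Then
$$U\ge \frac{c\,\varepsilon^{-d/s}}{\log(1/\varepsilon)}.$$

***Proof***: A *layout* specifies the number of slits on each barrier and the assignment of indexes to gaps.

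(i) We may assume $N\le K^{d/2}$. There are at most $N$ barriers, and hence at most $2^N(d+1)^{N+1}$ layouts. For small $\varepsilon$ this is less than $2^{m/2}$.

A layout has at most $(N+2)^2$ segments joining points of consecutive planes. At the input $\mathbf x_k$, a segment in a gap of index $x_j$ contributes a factor $wz^{k_j}$, where $w,z\in\mathbf C$ do not depend on $k$. A segment in a bias gap contributes a constant $w$. Absorb $\sqrt G$ into the factors of the first gap, and treat all $w,z$ as free parameters. Lemma 4 applies with $v\le4(N+2)^2$ and $\kappa=2(N+1)K\le K^C$. It gives $N^2\ge cK^d/\log K$.

(ii) Some barrier has exactly $d/2$ inputs $\mathbf x'$ before it and the other $d/2$ inputs $\mathbf x''$ after it. Summing over its slits, and adding zero terms if necessary, we can write

$$\sqrt G\,A(\mathbf x)=\sum_{j=1}^N\phi_j(\mathbf x')\,\phi'_j(\mathbf x'').$$

There are at most $2^d$ ways to divide the inputs. Treat the values of $\phi_j$ and $\phi'_j$ on their grids as free complex parameters. Lemma 4 applies with $v=4NK^{d/2}$ and $\kappa=4$. It gives $N\ge cK^{d/2}$.

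(iii) We may assume $N\le K^d$. There are at most $CN^{b_0}$ layouts, each with at most $N+b_0+4$ real parameters and at most $N^{b_0}$ paths. All segment lengths are at least $1/R$. By (1), the derivative of $P(\mathbf x)$ with respect to each parameter is therefore at most $(NR)^C$ in modulus, uniformly on $Q$.

Rounding the parameters gives an $\varepsilon$-net of all outputs with at most $(NR/\varepsilon)^{CN}$ elements. By (11), each element is within $2\varepsilon$ of at most one $f_\sigma$. Hence

$$K^d\le CN\log(NR/\varepsilon)\le CN\log(R/\varepsilon).$$

(iv) At $\mathbf x_k$ the sum has the form $\sum_uw'_u\prod_jz_{uj}^{k_j}$. Apply Lemma 4 with $v=2(d+1)U$ and $\kappa=2dK$. ■

Family (iv) contains the waveguide model of [1], with $U$ distinct trajectories of arbitrary multiplicities. It also contains the intensity at one output of the coherent Fourier-feature processor of [10], with $U$ input pixels. Neither can attain the count of Corollary 1, even with unlimited size and precision.

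***Corollary 2***: Let $N(\varepsilon,R)$ be the least number of slits with which systems of size at most $R$, having at most $d+2$ barriers, approximate all of $\mathcal F_s$ within $\varepsilon$. For small $\varepsilon$ and $R\ge\varepsilon^{-C}$,

$$c\max\Big\{\frac{\varepsilon^{-d/(2s)}}{\sqrt{\log(1/\varepsilon)}},\ \frac{\varepsilon^{-d/s}}{\log R}\Big\}\le N(\varepsilon,R)\le C\max\Big\{\varepsilon^{-d/(2s)},\ \frac{\varepsilon^{-d/s}\log(1/\varepsilon)}{\log R}\Big\}.$$

***Proof***: The lower bound follows from parts (i) and (iii) of Theorem 4. For the upper bound, apply Theorem 3 with $K$ of order $\varepsilon^{-1/s}$ and

$$M=\Big\lfloor\min\Big\{K^{d/2},\ \frac{\log R}{C\log K}\Big\}\Big\rfloor\ge1 .\qquad ■$$

## Conclusion

Within the amplitude rule (1), the multiple-slit neuron is universal with $d$ barriers and fails to be universal with fewer. With $d$ barriers and polynomial size, it needs only $O(\varepsilon^{-d/s})$ slits. With at most two more barriers the exponent is halved, and no slit system can lower it further. For even $d$ and read-once systems, the optimal count is $\Theta(\varepsilon^{-d/(2s)})$.

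The halved exponent describes expressive power rather than a practical design. By Theorem 4(iii), attaining it with a bounded number of barriers forces $R\ge\exp(c\,\varepsilon^{-d/(2s)})$.

Three questions remain open: removing the logarithmic gaps in Corollary 2, finding the read-once exponent for odd $d\ge3$, and deciding whether $d$ barriers already allow the optimal number of slits.
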